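# Quenched and annealed large deviations for biased random walks on Galton–Watson trees with leaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a transient biased random walk on a Galton–Watson tree without leaves, the distance from the root obeys quenched and annealed large deviation principles with the same rate function. We prove both principles for trees with leaves and give a necessary and sufficient condition for the two rate functions to coincide. They always agree slightly above the typical speed, but they differ on nearly critical trees, even for the simple random walk. They can also agree near both ends of the range of speeds and differ in between.

## 1. Introduction

Let $\mathbb T$ be a Galton–Watson tree with root $o$ and offspring variable $\nu$, and put $p_k=\mathbf P(\nu=k)$. Its law and expectation are denoted by $\mathbf P$ and $\mathbf E$. For a vertex $x$ we write $|x|$ for its generation, $x_*$ for its parent, $\nu_x$ for its number of children and $\mathbb T_x$ for the subtree rooted at $x$.

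The $\lambda$-*biased walk* $X$ starts at $o$. From $x\ne o$ it jumps to $x_*$ with probability $\lambda/(\lambda+\nu_x)$ and to each child with probability $1/(\lambda+\nu_x)$. From $o$ it jumps to a uniformly chosen child. Its *quenched* law is $P_{\mathbb T}$, with expectation $E_{\mathbb T}$. Let $\mathcal S$ be the event that $\mathbb T$ is infinite and let $q=1-\mathbf P(\mathcal S)$. The *annealed* law is $\mathbb P=\int P_{\mathbb T}\,\mathbf P(d\mathbb T\mid\mathcal S)$, with expectation $\mathbb E$. We denote by $T_n$ the hitting time of generation $n$.

Our standing assumptions are

(A) $1<m:=\mathbf E\nu<\infty$.

(B) $0<\lambda<m$.

(C) $p_0>0$.

Under (A) and (B) the walk is transient almost surely on $\mathcal S$ [L], and $|X_n|/n$ converges to a constant $v$ [LPP]. Condition (C) says that the tree has leaves. The resulting dead ends trap the walk, and $v=0$ when $\lambda\le\mathbf E[\nu q^{\nu-1}]$ [LPP]. Fluctuations in the presence of these traps are studied in [BFGH, Bo].

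For trees without leaves, large deviations were settled by Dembo, Gantert, Peres and Zeitouni.

**Theorem 1** ([DGPZ]). *Assume* (A), (B) *and $p_0=0$. Then $|X_n|/n$ satisfies a large deviation principle under $\mathbb P$, and also under $P_{\mathbb T}$ for almost every $\mathbb T$. The two rate functions are equal.*

Aidékon [A] proved large deviation principles for hitting times when the biases are random. He computed both rate functions at speed one, found random biases for which these values differ, and left open the question of when the two functions coincide. His work also assumes $p_0=0$, as does the theorem used in the recent study [BGGS] of branching walks. To our knowledge, neither the existence nor the equality of the rate functions was known for trees with leaves. This case includes percolation clusters of regular trees and the Poisson tree, which is the local limit of the sparse Erdős–Rényi graph.

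We answer both questions for all laws and biases satisfying (A)–(C). Both large deviation principles hold, but the equality in Theorem 1 fails in general. The test at speed one used in [A] does not decide whether it holds.

The proof has three ingredients.

- The Laplace transform of $T_n$ is a sum over generation $n$ of products of discounted local occupation times. Up to a bounded factor per block of generations, it is the partition function of a branching random walk.
- This partition function can freeze, as in [DS, CR]. Its mean is then carried by vertices too rare to appear in a typical tree.
- Dead ends let the walk wait at subexponential cost. The use of waiting to pass from hitting times to positions follows [Z].

The results are stated in Section 2, and Section 3 contains auxiliary lemmas. Laplace transforms are computed in Section 4 and the large deviation principles are proved in Section 5. The rate functions are compared in Section 6.

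## 2. Main results

Attach a parent $o_*$ to the root. The *killed walk*, with law $P^\dagger_{\mathbb T}$, starts at $o$, uses the same rule at $o$ as at every other vertex, and is stopped at $o_*$. For $s\ge0$, $\theta\ge0$ and $|x|=n$ put
$$V_s(x)=E^\dagger_{\mathbb T}\big[e^{-sT_n};\,T_n<\infty,\ X_{T_n}=x\big],\qquad M_n(s,\theta)=\mathbf E\sum_{|x|=n}V_s(x)^\theta .$$
For $s>0$ the limit
$$\varphi(s,\theta)=\lim_{n\to\infty}\frac1n\log M_n(s,\theta)$$
exists and is convex in $\theta$ (Lemma 3.2). Define
$$\Lambda_a(s)=\varphi(s,1),\qquad \Lambda_q(s)=\inf_{0<\theta\le1}\frac{\varphi(s,\theta)}{\theta},$$
$$I_a(x)=\sup_{s>0}\big(-s-x\Lambda_a(s)\big),\qquad I_q(x)=\sup_{s>0}\big(-s-x\Lambda_q(s)\big),\qquad 0\le x\le1 .$$
Clearly $I_a\le I_q$. We omit the index in statements that apply to both cases.

**Theorem 2.** *The sequence $|X_n|/n$ satisfies the large deviation principle on $[0,1]$ with speed $n$:*

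(a) *under $\mathbb P$, with rate function $I_a$;*

(b) *under $P_{\mathbb T}$, for almost every $\mathbb T\in\mathcal S$, with rate function $I_q$.*

*Both functions are finite, continuous, convex and nondecreasing, and both vanish exactly on $[0,v]$.*

Set $c_s=e^{-2s}(1-e^{-2s})^{-2}$.

**Theorem 3.** *For every $s>0$,*
$$\frac1n\log\mathbb E\,e^{-sT_n}\to\Lambda_a(s),\qquad \frac1n\log E_{\mathbb T}\,e^{-sT_n}\to\Lambda_q(s)\quad\text{a.s. on }\mathcal S .$$
*Moreover, the following are equivalent:*

(i) $I_q\equiv I_a$;

(ii) *for every $s>0$, the left derivative of $\varphi(s,\cdot)$ at $1$ is at most $\varphi(s,1)$;*

(iii) $M_k(s,1)\le e^{c_s}M_k(s,\theta)^{1/\theta}$ *for all $k\ge1$, $s>0$ and $0<\theta\le1$.*

By (iii), any failure of equality can be detected in finitely many generations.

Let $\beta$ be the quenched probability that the killed walk never reaches $o_*$. Let $\beta_1,\beta_2,\dots$ be independent copies of $\beta$, independent of $\nu$, and put
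$$\psi(\theta)=\log\mathbf E\big[\nu(\lambda+\nu)^{-\theta}\big],\qquad K(\theta)=\mathbf E\big[\nu\,(1+\beta_1+\dots+\beta_{\nu-1})^{-\theta}\big].$$

**Theorem 4.**

(a) *There is $x_0>v$ such that $I_q=I_a$ on $[0,x_0]$.*

(b) *If $\log K(\theta)\le\theta\psi(1)$ for some $\theta>1$, then $I_q\equiv I_a$.*

(c) *We have $I_a(1)=-\psi(1)$ and $I_q(1)=-\inf_{0<\theta\le1}\psi(\theta)/\theta$. If $\psi'(1)<\psi(1)$, then $I_q=I_a$ in a neighbourhood of $1$.*

(d) *For every $k\ge2$ and $\delta>0$ there is $\varepsilon>0$ with the following property. If $p_0,p_k\ge\delta$ and $m<1+\varepsilon$, then $I_q\not\equiv I_a$ for every $\lambda<m$.*

The two values in (c) have the same form as those found in [A].

**Corollary.** *Fix $\lambda\le1$; the case $\lambda=1$ is the simple random walk.*

(a) *For Poisson offspring, $I_q\not\equiv I_a$ if $m$ is close to $1$, and $I_q\equiv I_a$ if $m$ is large.*

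(b) *Let $p_0+p_2=1$ and let $m$ be close to $1$. Then there are $v<x_0<x_1<1$ such that $I_q=I_a$ on $[0,x_0]\cup[x_1,1]$, while $I_q(x)>I_a(x)$ for some $x\in(x_0,x_1)$.*

**Remark.** Theorem 2 shows that slowdowns have subexponential cost. We do not determine their finer asymptotics, and we do not treat the recurrent case $\lambda\ge m$.

## 3. Preliminaries

### 3.1. A product formula

Write $z=e^{-s}$. For $|y|<n$, start the killed walk at $y$ and stop it on reaching $y_*$ or generation $n$. Let $\rho_n(y)$ be the expectation of $z^\sigma$, where $\sigma$ is the first return time to $y$. Let $r_n(y)$ be the expectation of $z^\tau$, where $\tau$ is the hitting time of $y_*$. In both cases a time that is not attained contributes zero. Put $r_n(y)=0$ if $|y|=n$. Conditioning on the first step gives
$$\rho_n(y)=\frac{z}{\lambda+\nu_y}\sum_{y':\,y'_*=y}r_n(y'),\qquad r_n(y)=\frac{z\lambda}{(\lambda+\nu_y)(1-\rho_n(y))}. \tag{3.1}$$
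Also $\rho_n\le z^2$ and $r_n\le z$. We denote the ancestral line of a vertex $x$ in generation $n$ by $x_0=o,x_1,\dots,x_n=x$.

**Lemma 3.1.** *For $s\ge0$ and $|x|=n$,*
$$V_s(x)=\prod_{j=0}^{n-1}\frac{z}{(\lambda+\nu_{x_j})(1-\rho_n(x_j))}. \tag{3.2}$$

*Proof.* Cut a path that enters generation $n$ at $x$ at its last visits to $x_0,\dots,x_{n-1}$. The $j$-th piece consists of any number of loops at $x_j$ that avoid the parent of $x_j$ and generation $n$, followed by a step to $x_{j+1}$. The loops have total weight $1/(1-\rho_n(x_j))$, and the step has weight $z/(\lambda+\nu_{x_j})$. ∎

Let $V_s^y$ denote the function $V_s$ of the tree $\mathbb T_y$, and put $Z_n(s)=\sum_{|x|=n}V_s(x)$. The next lemma resembles the near-multiplicativity of fractional moments of Green functions on trees in [AW].

**Lemma 3.2.** *Let $s>0$ and $\theta\ge0$.*

(a) *The limit $\varphi$ exists and is convex in $\theta$. For every $k\ge1$,*
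$$0\le\varphi(s,\theta)-\frac1k\log M_k(s,\theta)\le\frac{\theta c_s}{k}. \tag{3.3}$$

(b) *For every $k\ge1$,*
$$\psi(\theta)\le\frac1k\log M_k(s,\theta)+\theta s\le\psi(\theta)-\theta\log(1-z^2). \tag{3.4}$$
*The same bounds therefore hold for $\varphi(s,\theta)+\theta s$.*

(c) *$M_k(s,\theta)$ is differentiable in $s$.*

(d) *For $n\ge1$ we have $Z_n(s)\le E_{\mathbb T}e^{-sT_n}\le\big(1+\frac{\lambda}{1-z^2}\big)Z_n(s)$.*

*Proof.* (a) Let $|x|=n+k$ and $y=x_n$. By (3.2),
$$\frac{V_s(x)}{V_s(y)V_s^y(x)}=\prod_{j<n}\frac{1-\rho_n(x_j)}{1-\rho_{n+k}(x_j)} .$$
A loop at $x_j$ that reaches generation $n$ has length at least $2(n-j)$. Hence $0\le\rho_{n+k}(x_j)-\rho_n(x_j)\le z^{2(n-j)}$, and the $j$-th factor lies between $1$ and $1+z^{2(n-j)}/(1-z^2)$. The product therefore lies in $[1,e^{c_s}]$.

The variable $V_s(y)$ depends only on the offspring numbers in generations below $n$, so it is independent of $\mathbb T_y$. It follows that
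$$M_nM_k\le M_{n+k}\le e^{\theta c_s}M_nM_k .$$
Since $0<M_k\le m^k$, Fekete's lemma gives the limit and (3.3). Convexity follows from Hölder's inequality.

(b) Use $0\le\rho_k\le z^2$ in (3.2).

(c) We have $|\partial_s\rho_k|\le\sup_t te^{-st}\le1/s$. By (3.2), $\partial_s\log V_s(x)$ is bounded uniformly in $\mathbb T$ and in $|x|=k$, locally uniformly in $s$. We may therefore differentiate under the expectation.

(d) We may assume $\nu_o\ge1$. Formula (3.2) also holds for the original walk, with one change. At the root, the denominator $\lambda+\nu_o-z\sum_{|y|=1}r_n(y)$ becomes $\nu_o-z\sum_{|y|=1}r_n(y)$, which is at least $1-z^2$. ∎

### 3.2. Branching random walk

Consider a branching random walk in which the mean number of children lies in $(1,\infty)$ and the displacements $\xi_i$ lie in $(-\infty,0]$. Let $U(u)$ be the position of particle $u$ and put $\kappa(\theta)=\log\mathbf E\sum_ie^{\theta\xi_i}$.

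We use the following theorem of Biggins [Bi]. If $\kappa^*(a):=\inf_{\theta\ge0}(\kappa(\theta)-\theta a)$ is positive, then almost surely on survival
$$\frac1j\log\#\{u:\ |u|=j,\ U(u)\ge ja\}\to\kappa^*(a).$$
The next consequence is well known [DS, CR]. We include a proof under our assumptions.

**Lemma 3.3.** *Almost surely on survival,*
$$\frac1j\log\sum_{|u|=j}e^{U(u)}\to\min_{0<\theta\le1}\frac{\kappa(\theta)}{\theta}.$$

*Proof.* The minimum is attained because $\kappa(0+)=\kappa(0)>0$. For $\theta\le1$ we have $(\sum e^{U})^\theta\le\sum e^{\theta U}$. Markov's inequality and the Borel–Cantelli lemma give the upper bound.

The function $h=\kappa-\theta\kappa'$ is continuous and nonincreasing on $(0,\infty)$. It is positive near $0$ because $\kappa'\le0$. Put $\theta_*=\sup\{\theta\le1:h(\theta)>0\}$. For $\theta<\theta_*$ take $a=\kappa'(\theta)$, so that $\kappa^*(a)=h(\theta)>0$. By Biggins' theorem, the lower limit is at least
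$$a+h(\theta)=\kappa(\theta)+(1-\theta)\kappa'(\theta).$$
As $\theta\uparrow\theta_*$ this tends to $\kappa(\theta_*)/\theta_*$, since either $\theta_*=1$ or $h(\theta_*)=0$. ∎

### 3.3. From Laplace transforms to probabilities

The following is a one-sided form of the Gärtner–Ellis theorem.

**Lemma 3.4.** *Let $\mu_j$ be finite measures on $[0,\infty)$ such that $\frac1j\log\int e^{-st}\mu_j(dt)\to L(s)$ for all $s>0$, where $L$ is finite and differentiable. If $u>\lim_{s\to\infty}(-L'(s))$, then*
$$\liminf_{j\to\infty}\frac1j\log\mu_j([0,uj])\ge\inf_{s>0}\,(su+L(s)).$$

*Proof.* The function $L$ is convex and nonincreasing, so $a(s)=-L'(s)$ is continuous, nonnegative and nonincreasing. Under the probability measure proportional to $e^{-st}\mu_j(dt)$, Chebyshev's exponential inequality shows that $t/j\to a(s)$ in probability. Hence, if $a(s)<u$, the lower limit is at least $L(s)+sa(s)$.

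Now let $s$ decrease to $s_u=\inf\{s:a(s)<u\}$. If $s_u>0$, then $a(s_u)=u$ and we obtain $L(s_u)+s_uu$. If $s_u=0$, we obtain at least $L(0+)$. Both values are at least the stated infimum. ∎

### 3.4. Traps

Fix an integer $b\ge m$ with $p_b>0$. Then $b\ge2$ and $b>\lambda$. Call a vertex $x\ne o$ an *$h$-trap* if $\mathbb T_x$ is the complete $b$-ary tree of height $h$. Each vertex is an $h$-trap with a positive probability, by (C). The generation sizes tend to infinity on $\mathcal S$, so almost every infinite tree contains $h$-traps for every $h$.

**Lemma 3.5.** *Let $x$ be an $h$-trap with $h\geq1$, and let $B$ be the union of $\mathbb T_x$ and the ancestral line of $x$. There is $c>0$, depending only on $h$, $b$, $\lambda$ and the degrees along that line, such that for all $j\ge0$*
$$P_{\mathbb T}(X_{2j}=o,\ X_i\in B\text{ for }i\le2j)\ge c\,\big(1-(\lambda/b)^h\big)^{2j}.$$

*Proof.* The walk is reversible, and the edge $\{y_*,y\}$ has conductance $\lambda^{-|y|}$. Let $\pi(y)$ be the sum of the conductances at $y$. The transition operator killed outside $B$ is self-adjoint on $\ell^2(B,\pi)$. Its Rayleigh quotient at the indicator of $\mathbb T_x$ is
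$$1-\frac{\lambda^{-|x|}}{\pi(\mathbb T_x)}\ge1-(\lambda/b)^h .$$
Since $B$ is finite and connected, the principal eigenfunction is strictly positive. The claim follows from the spectral decomposition, in which all terms are nonnegative at even times. ∎

## 4. Proof of Theorem 3

Fix $k\ge1$ and put
$$L_{k,a}(s)=\log M_k(s,1),\qquad L_{k,q}(s)=\min_{0<\theta\le1}\frac{\log M_k(s,\theta)}{\theta}.$$
By (3.3), in both cases
$$\Lambda(s)-\frac{c_s}{k}\le\frac{L_k(s)}k\le\Lambda(s). \tag{4.1}$$

Consider the event that $T_{jk}<\infty$ and that, for each $i<j$, the killed walk avoids the parent of $X_{T_{ik}}$ between times $T_{ik}$ and $T_{(i+1)k}$. Let $\mu_{j,q}$ be the quenched law of $T_{jk}$ restricted to this event, and let $\mu_{j,a}=\mathbf E\mu_{j,q}$. By the strong Markov property,
$$\int e^{-st}\mu_{j,q}(dt)=\sum_{|x|=jk}\ \prod_{i<j}V_s^{x_{ik}}(x_{(i+1)k}). \tag{4.2}$$
The right side is the partition function of a branching random walk with displacements $(\log V_s(x))_{|x|=k}$, which survives exactly on $\mathcal S$. Its mean is $M_k(s,1)^j$. Together with Lemma 3.3, this gives
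$$\frac1j\log\int e^{-st}\mu_j(dt)\to L_k(s) \tag{4.3}$$
in both cases, the quenched statement holding almost surely on $\mathcal S$.

In particular $L_k$ is convex, hence continuous. By monotonicity in $s$, the exceptional null set in (4.3) can be chosen independently of $s$.

*The quenched limit.* The quantity $E_{\mathbb T}e^{-sT_n}$ is nonincreasing in $n$, and for $n=jk$ it dominates (4.2). The lower limit in Theorem 3 is thus at least $L_{k,q}(s)/k$. By (4.1), letting $k\to\infty$ gives the lower bound $\Lambda_q(s)$.

For $\theta\le1$ we have $\mathbf EZ_n(s)^\theta\le M_n(s,\theta)$. Markov's inequality, the Borel–Cantelli lemma and Lemma 3.2(d) give the upper bound.

*The annealed limit.* For $|x|=n$, the tree $\mathbb T_x$ is independent of $V_s(x)$ and is infinite with probability $1-q$. Hence
$$(1-q)M_n(s,1)\le\mathbf E[Z_n(s);\mathcal S]\le M_n(s,1),$$
and Lemma 3.2(d) applies.

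These limits show that $\Lambda$ is convex. Since $T_n\ge n$, they also show that $\Lambda(s)+s$ is nonpositive and nonincreasing. By (3.4),
$$\ell\le\Lambda(s)+s\le\ell-\log(1-e^{-2s}),\qquad\text{where }\ \ell_a=\psi(1),\quad\ell_q=\min_{0<\theta\le1}\frac{\psi(\theta)}\theta . \tag{4.4}$$
The same bounds hold for $L_k(s)/k+s$.

*The equivalences.* If $\Lambda_q\equiv\Lambda_a$, then (i) holds by definition. Suppose instead that $\Lambda_q(s)<\Lambda_a(s)$ for some $s$. Any subgradient of $\Lambda_a$ at $s$ has the form $-1/x$ with $x\in(0,1]$. For this $x$,
$$I_a(x)=-s-x\Lambda_a(s)<-s-x\Lambda_q(s)\le I_q(x).$$
So (i) is equivalent to $\Lambda_q\equiv\Lambda_a$, that is, to
$$\varphi(s,\theta)\ge\theta\varphi(s,1)\quad\text{for all }s>0,\ 0<\theta\le1. \tag{4.5}$$
By convexity in $\theta$, (4.5) is equivalent to (ii). By (3.3), (4.5) implies (iii). Taking logarithms in (iii), dividing by $k$ and letting $k\to\infty$ gives (4.5). ∎

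## 5. Proof of Theorem 2

By (4.4), $0\le I\le-\ell$. The function $I$ is a supremum of increasing affine functions, so it is convex, nondecreasing and lower semicontinuous. It is therefore continuous on $[0,1]$. Also $I(0)=0$.

Put $J(u)=\sup_{s>0}(-su-\Lambda(s))$. This function is finite and continuous for $u>1$, and $I(x)=xJ(1/x)$.

### 5.1. Upper bound

For either law $P$, with expectation $E$,
$$P(|X_n|\ge xn)\le P(T_{\lceil xn\rceil}\le n)\le e^{sn}E\,e^{-sT_{\lceil xn\rceil}} .$$
Apply Theorem 3 and optimize over rational $s$. This gives
$$\limsup_{n\to\infty}\frac1n\log P(|X_n|\ge xn)\le-I(x).$$
As $I$ is nondecreasing, the upper bound for all closed sets follows.

### 5.2. Lower bound

**Lemma 5.1.** *For every $u>1$,*
$$\liminf_{N\to\infty}\frac1N\log\mathbf EP^\dagger_{\mathbb T}(T_N\le uN)\ge-J_a(u),$$
*and almost surely on $\mathcal S$,*
$$\liminf_{N\to\infty}\frac1N\log P^\dagger_{\mathbb T}(T_N\le uN)\ge-J_q(u).$$

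*Proof.* The function $L_{k,a}$ is differentiable by Lemma 3.2(c). At any $s_0>0$, the convex function $L_{k,q}$ is touched from above by the differentiable function $\theta_0^{-1}\log M_k(\cdot,\theta_0)$, where $\theta_0$ is a minimizer at $s_0$. A convex function with this property is differentiable at $s_0$. By the bounds following (4.4), $L_k'(s)\to-k$ as $s\to\infty$.

Take $1<u'<u$ and $j=\lceil N/k\rceil$. For large $N$, the probability to be estimated is at least $\mu_j([0,u'kj])$. By (4.3) and Lemma 3.4, the lower limit is at least
$$\inf_{s>0}\big(su'+L_k(s)/k\big).$$
Fix $\eta>0$. For $s\ge\eta$ use (4.1) and $c_s\le c_\eta$. For $s<\eta$ use $L_k(s)\ge L_k(\eta)$. In this way the infimum is at least
$$-J(u')-\eta u'-c_\eta/k .$$
Now let $k\to\infty$, then $\eta\to0$, and finally $u'\uparrow u$. ∎

By continuity of $I$, it suffices to prove the following. For $x\in(0,1)$ and integers $N=N(n)$ with $N\equiv n \pmod 2$ and $|N-xn|\le2$,
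$$\liminf_{n\to\infty}\frac1n\log P(|X_n|=N)\ge-I(x). \tag{5.1}$$
Fix $1<u<1/x$ and $h\ge1$.

*Quenched case.* By Lemma 5.1 there is $t=t(n,\mathbb T)\le n$ with
$$P_{\mathbb T}(T_N=t)\ge P_{\mathbb T}^\dagger(T_N=t)\ge e^{-nxJ_q(u)+o(n)}.$$
The number $n-t$ is even. By the Markov property,
$$P_{\mathbb T}(|X_n|=N)\ge P_{\mathbb T}(X_{n-t}=o)\,P_{\mathbb T}(T_N=t).$$
Apply Lemma 3.5 to a fixed $h$-trap of $\mathbb T$. The lower limit in (5.1) is then at least
$$\log\big(1-(\lambda/b)^h\big)-xJ_q(u).$$
Let $h\to\infty$ and $u\uparrow1/x$.

*Annealed case.* By Lemma 5.1 there is $t\le n$ with
$$\mathbf EP^\dagger_{\mathbb T}(T_{N-1}=t-1)\ge e^{-nxJ_a(u)+o(n)}.$$
With positive probability, the root has $b$ children and the first of them is an $h$-trap. On this event we require the following:

1. During the first $n-t$ steps, the walk stays in the set consisting of the root and this trap, and it ends at the root.
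2. It then steps to the second child.
3. In that child's subtree it first reaches generation $N$ after exactly $t-1$ more steps, without returning to the root.
4. The subtree $\mathbb T_{X_n}$ is infinite.

The first requirement is handled by Lemma 3.5, with a deterministic constant. The second has probability $1/b$. The third concerns an independent Galton–Watson tree. The fourth concerns an unexplored subtree and has probability $1-q$.

Together they imply $\mathcal S$ and $|X_n|=N$. Letting $h\to\infty$ and $u\uparrow1/x$ proves (5.1).

### 5.3. The zero set

If $x<v$, then $P_{\mathbb T}(|X_n|\ge xn)\to1$, so $I_q(x)=0$ by the upper bound. By continuity, $I_a=I_q=0$ on $[0,v]$. It remains to show that $I_a(x)>0$ for $x>v$.

In this subsection we do not condition on $\mathcal S$. Put $a_n(s)=\mathbf EE_{\mathbb T}e^{-sT_n}$. By Lemma 3.2(d), $\frac1n\log a_n(s)\to\Lambda_a(s)$. By transience, $\mathbf E\beta>0$. We claim that
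$$a_{n+k}(s)\le\frac{a_n(s)\,a_k(s)}{\mathbf E\beta}. \tag{5.2}$$

For $|y|=n$, let $H_y$ be the hitting time of $y$. After time $H_y$, the steps made inside $\mathbb T_y$ form an initial segment of a $\lambda$-biased walk on $\mathbb T_y$. The quenched law of $H_y$ does not depend on $\mathbb T_y$. Summing over the ancestor $y$ of $X_{T_{n+k}}$, we obtain
$$a_{n+k}(s)\le a_k(s)\,\mathbf EE_{\mathbb T}\sum_{|y|=n}e^{-sH_y}.$$
When the walk visits a new vertex of generation $n$, the subtree of that vertex is unexplored. Given the past trajectory, the walk stays in that subtree forever with averaged probability $\mathbf E\beta$. Hence, given the trajectory up to $T_n$, the mean number of vertices visited in generation $n$ is at most $1/\mathbf E\beta$. Since $H_y\ge T_n$, this proves (5.2).

Iterating (5.2) gives $k\Lambda_a(s)\le\log a_k(s)-\log\mathbf E\beta$. Choose $u$ with $1/x<u<1/v$, where $1/0=\infty$, and fix $\sigma>0$. On $\mathcal S$ we have $T_k/k\to1/v$, and off $\mathcal S$ we have $T_k=\infty$ for large $k$. Therefore $a_k(\sigma/k)\le e^{-\sigma u}$ for large $k$. Taking $s=\sigma/k$ in the definition of $I_a$ yields
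$$kI_a(x)\ge\sigma(xu-1)+x\log\mathbf E\beta .$$
The right side is positive if $\sigma$ was chosen large enough. ∎

## 6. Comparison of the rate functions

By convexity of $\varphi$ in $\theta$,
$$\varphi(s,\theta)\le\theta\varphi(s,1)\ \text{ for some }\theta>1\quad\Longrightarrow\quad\Lambda_q(s)=\Lambda_a(s). \tag{6.1}$$
We write $g_x(s)=-s-x\Lambda(s)$. This function is concave in $s$, and its supremum is $I(x)$.

### 6.1. Proof of Theorem 4(a) and (b)

The next estimate says that the point of entry into generation $n$ is spread out. It plays the role of the uncertainty estimate of [DGPZ].

**Lemma 6.1.** *We have $\varphi(s,\theta)\le-\theta s+\log K(\theta)$. Moreover, $K(\theta)<1$ for large $\theta$.*

*Proof.* Clearly $V_s(x)\le e^{-sn}V_0(x)$ for $|x|=n$. Take $z=1$ in (3.1). Put $\beta_n(y)=1-r_n(y)$, and let $B(y)$ be the sum of $\beta_n$ over the children of $y$. For $|y|<n$,
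$$(\lambda+\nu_y)(1-\rho_n(y))=\lambda+B(y),\qquad\beta_n(y)=\frac{B(y)}{\lambda+B(y)} .$$
Since $\beta_n(x)=1$, formula (3.2) becomes
$$V_0(x)=\beta_n(o)\prod_{j<n}\frac{\beta_n(x_{j+1})}{B(x_j)} .$$

We have $\beta(y)\le\beta_n(y)\le1$, where $\beta(y)$ is the escape probability of $\mathbb T_y$. So the $j$-th factor is at most $(1+\sum_y\beta(y))^{-1}$, the sum being over the siblings of $x_{j+1}$. The subtrees of all these siblings are independent. Hence $M_n(s,\theta)\le e^{-\theta sn}K(\theta)^n$.

By transience, $\mathbf P(\beta=0)=q$. Therefore $K(\theta)\to\mathbf E[\nu q^{\nu-1}]$ as $\theta\to\infty$. This limit is the derivative of the offspring generating function at $q$, which is less than $1$. ∎

By (4.4), $\varphi(s,1)\ge-s+\psi(1)$. Under the hypothesis of (b), Lemma 6.1 shows that (6.1) applies for every $s$. This proves (b).

For (a), note that $M_k(0+,1)\ge\mathbf E\beta$ for every $k$. By (3.3) it follows that $\Lambda_a(0+)=0$. Choose $\theta>1$ with $K(\theta)<1$. Lemma 6.1 and (6.1) then give $s_0>0$ such that $\Lambda_q=\Lambda_a$ on $(0,s_0]$.

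We next show that
$$s_0+v\Lambda_a(s_0)>0. \tag{6.2}$$
This is trivial if $v=0$, so let $v>0$. We use the regeneration times $\sigma_1<\sigma_2<\cdots$ of [LPP, Section 3]. These are the times at which the walk enters a new vertex and never returns to its parent. Under $\mathbb P$ the pairs
$$\big(\sigma_{j+1}-\sigma_j,\ |X_{\sigma_{j+1}}|-|X_{\sigma_j}|\big),\qquad j\ge1,$$
are i.i.d. and independent of $(\sigma_1,|X_{\sigma_1}|)$. If $(\sigma,D)$ denotes such a pair, then $\mathbb ED<\infty$ and $v=\mathbb ED/\mathbb E\sigma$.

We have $v<1$, because $I_a(1)=-\psi(1)>0$ by (4.4). The pair $(\sigma,D)$ equals $(1,1)$ with positive probability. So $D/v-\sigma$ has mean zero and is not constant. By Jensen's inequality and monotone convergence, there is $\eta>0$ such that
$$\mathbb E\,e^{\alpha D-s_0\sigma}>1,\qquad\text{where }\alpha=s_0/v-\eta .$$
The generations $|X_{\sigma_j}|$ are distinct, and generation $|X_{\sigma_j}|$ is reached by time $\sigma_j$. Therefore
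$$\sum_ne^{\alpha n}\,\mathbb E\,e^{-s_0T_n}\ge\sum_j\mathbb E\,e^{\alpha|X_{\sigma_j}|-s_0\sigma_j}=\infty .$$
Thus $\Lambda_a(s_0)\ge-\alpha$, which proves (6.2).

By (6.2), for $x$ slightly above $v$ we have $g_x(s_0)<0=g_x(0+)$ in both the quenched and the annealed case. By concavity, both suprema can be restricted to $(0,s_0]$, where the two functions agree. This proves (a). ∎

### 6.2. Proof of Theorem 4(c)

The values at $1$ follow from (4.4). Suppose that $\psi'(1)<\psi(1)$. Then $\psi(\theta)<\theta\psi(1)$ for some $\theta>1$. By (3.4) and (6.1), there is $s_1$ such that $\Lambda_q=\Lambda_a$ on $[s_1,\infty)$.

If generation $2$ is nonempty, then $\rho_2(o)>0$. By (3.2), $M_2(s,1)>e^{2(\psi(1)-s)}$, and so $\Lambda_a(s)+s>\psi(1)$ for every $s$. On the other hand, $\Lambda_a(s)+s\to\psi(1)$ as $s\to\infty$. Hence $g_1(s_2)>g_1(s_1)$ for some $s_2>s_1$.

For $x$ close to $1$ we still have $g_x(s_2)>g_x(s_1)$, in both cases. By concavity, both suprema can be restricted to $[s_1,\infty)$, where the two functions agree. ∎

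### 6.3. Proof of Theorem 4(d)

Take $s=1$. We may assume $m\le2$, so that $\lambda\le2$. We shall find $c=c(k,\delta)>0$ such that
$$\Lambda_q(1)\le2\varphi(1,\tfrac12)\le\Lambda_a(1)+\log m-2c. \tag{6.3}$$
If $\log m<2c$, then (4.5) fails and so $I_q\not\equiv I_a$.

By the many-to-one formula, $M_n(1,\theta)=m^n\,\widehat{\mathbf E}\,V^\theta$. Here $V=V_1(x_n)$ is evaluated along a spine $x_0,\dots,x_n$. The spine vertices have independent offspring numbers with law $(ip_i/m)_{i\ge1}$, and their other children carry independent Galton–Watson trees.

Let $\zeta_j$ consist of $\nu_{x_j}$ and the ordered list of subtrees rooted at the siblings of $x_{j+1}$. The $\zeta_j$ are i.i.d., and $V$ is a function of $\zeta_0,\dots,\zeta_{n-1}$. Consider two sets of values of $\zeta_j$:

- $A$: we have $\nu_{x_j}=k$, and all $k-1$ siblings are leaves.
- $A'$: we have $\nu_{x_j}=k$, the first sibling has $k$ children, and the other siblings are leaves.

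The set $A$ is a single point. Both sets have probability at least $\delta^k$.

Let $j\le n-2$, and change $\zeta_j$ from any value in $A'$ to the value in $A$. By (3.1), the quantity $r_n$ of the first sibling increases from at most $z\lambda/(\lambda+k(1-z^2))$ to $z$. Hence $\rho_n(x_j)$ increases by at least
$$\eta:=\frac{z^2}{2+k}\cdot\frac{k(1-z^2)}{2+k(1-z^2)},\qquad z=e^{-1}.$$
By (3.1) again, $\rho_n(x_i)$ does not decrease for $i<j$, and it is unchanged for $i>j$. By (3.2), $V$ is multiplied by at least $1+\eta$, whatever the other $\zeta_i$ are.

Put $Y_j=\widehat{\mathbf E}[V\mid\zeta_0,\dots,\zeta_{j-1}]$ and $R_j=Y_{j+1}/Y_j$. Condition on $\zeta_0,\dots,\zeta_{j-1}$, with $j\le n-2$. Then $R_j$ has mean one, and its value on $A$ is at least $1+\eta$ times any of its values on $A'$. So either $R_j\ge(1+\eta)^{1/2}$ on $A$, or $R_j\le(1+\eta)^{-1/2}$ on all of $A'$. In both cases the conditional expectation satisfies
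$$\widehat{\mathbf E}\sqrt{R_j}=1-\tfrac12\widehat{\mathbf E}\big(\sqrt{R_j}-1\big)^2\le1-c,\qquad c:=\tfrac12\delta^k\big(1-(1+\eta)^{-1/4}\big)^2 .$$
For $j=n-1$ the conditional expectation of $\sqrt{R_j}$ is at most one. Since $V=Y_0R_0\cdots R_{n-1}$, we obtain
$$\widehat{\mathbf E}\sqrt V\le(1-c)^{n-1}\big(\widehat{\mathbf E}V\big)^{1/2}.$$
Taking logarithms and dividing by $n$ gives
$$\varphi(1,\tfrac12)-\log m\le-c+\tfrac12\big(\varphi(1,1)-\log m\big),$$
which is (6.3). ∎

### 6.4. Proof of the Corollary

In both families, $p_0$ and $p_2$ stay bounded away from zero as $m\downarrow1$. Theorem 4(d) therefore gives $I_q\not\equiv I_a$ for $m$ close to $1$.

If $p_0+p_2=1$, then $\psi(\theta)=\log m-\theta\log(\lambda+2)$, so $\psi'(1)<\psi(1)$. Part (b) of the Corollary now follows from Theorem 4(a) and (c).

For Poisson offspring, $K(2)=m\,\mathbf E(1+\beta_1+\dots+\beta_\nu)^{-2}$. Poisson trees can be coupled so that they increase with $m$. By Rayleigh's monotonicity principle, $\mathbf E\beta$ is then bounded below by a positive constant for $m\ge2$. Since $0\le\beta\le1$, Chernoff's bound gives
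$$\mathbf P\big(\beta_1+\dots+\beta_\nu\le\tfrac12m\mathbf E\beta\big)\le e^{-m\mathbf E\beta/8}.$$
Hence $K(2)\to0$ as $m\to\infty$, whereas $\psi(1)\to0$. Theorem 4(b) therefore applies for large $m$. ∎
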